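\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,array}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=black]{hyperref}
\usepackage{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}[1]{\left(#1\right)_+}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}

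\title{Order Selection Attains, and Then Beats,\\ the Correlation Gap of Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities under a knapsack constraint. Items have known sizes and
independent random values. A gambler inspects them in an order of her choice and decides on
the spot whether to pack each one. The best guarantee we know of in the literature is $1/3$,
even for offline contention resolution. We determine the correlation gap of knapsack
constraints, taken over the convex hull of the feasible sets: it is exactly $1/2$, and
exactly $1/(1+b)$ when the hull is scaled by $b\le1$. An online scheme attains these values.
It inspects the items by decreasing size and offers space to an item only when the current
load is in the lower part of its distribution. We then show that the gambler can do strictly
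better against the prophet: she obtains $1/2+\delta$ of the expected optimum for an absolute
constant $\delta>0$. As a consequence, sequential posted prices earn more than half of the
optimal revenue in every knapsack auction with independent values. The constant $\delta$ in
our proof is extremely small, and the exact ratio against the prophet remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality measures how much is lost by choosing among random values one at a
time instead of seeing all of them first. The most widely used way to prove one has two
steps. One first fixes the probability with which each item should be chosen. One then
resolves online the conflicts that arise when the items become active independently with
these probabilities. The loss in the second step is governed by the \emph{correlation gap}
of the constraint \citep{ADSY12,Yan11,CVZ14}. For matroids this gap is $1-1/e$, and an
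algorithm that may choose the order of inspection attains it \citep{CHMS10,Yan11}. For a
single item, such an algorithm can beat the gap \citep{BGLPS21}, and its optimal ratio is
now known to be about $0.7454$ \citep{PT26,Singhal26,Li26}.

In the \emph{order-selection knapsack problem}, item $i$ has a known size $s_i\in(0,1]$ and
an independent random value $V_i\ge0$ with a known distribution. The gambler fixes an order
and then sees the values in that order. She may accept an item only at the moment she sees
it, and the accepted sizes must add up to at most one. An algorithm is
\emph{$\Gamma$-competitive} if on every input it earns in expectation at least $\Gamma$
times the expected value of the best feasible set. The same model describes a seller who
makes take-it-or-leave-it offers to buyers with known space requirements.

Much less is known here than for matroids. \citet{DFKL20} obtained the ratio $1/5$ in
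adversarial order, and \citet{JMZ22} improved it to $1/(3+e^{-2})\approx0.319$.
\citet{MMS25} obtained $1/3$ when the order is reversed with probability one half, and
pointed out that nothing better was known even for offline contention resolution. The last
two results compare with the linear relaxation $\sum_is_ix_i\le1$. No scheme can exceed
$(1-e^{-2})/2\approx0.432$ against that relaxation, because it gives total probability
almost two to items of size just above $1/2$. The convex hull of the feasible sets excludes
this example. It is the strongest relaxation of its kind, and the one that defines the
correlation gap of the constraint.

Two questions follow. What is the correlation gap of knapsack? Can order selection beat it?
We answer both: the gap is exactly $1/2$, and order selection gives a ratio strictly above
$1/2$. Table~\ref{tab:bounds} places these results next to the earlier ones.

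\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}l l l l@{}}
\toprule
Order & Benchmark & Guarantee & Upper bound\\
\midrule
Adversarial & linear relaxation & $0.319$ \citep{JMZ22} & $0.319$ \citep{JMZ22}\\
Forward or backward & linear relaxation & $1/3$ \citep{MMS25} & $0.423$ \citep{MMS25}\\
Adversarial & convex hull & $0.319$ \citep{JMZ22} & $1/3$ (Prop.~\ref{prop:upper})\\
Chosen, or offline & convex hull & $1/2$ (Thm.~\ref{thm:crs}) & $1/2$ (Prop.~\ref{prop:upper})\\
Chosen & prophet & $1/2+\delta$ (Thm.~\ref{thm:beat}) & $0.7455$ \citep{HK82,Kertz86}\\
\bottomrule
\end{tabular}
\caption{Guarantees for a knapsack constraint. A guarantee against the linear relaxation
also holds against the convex hull, and one against the hull also holds against the
prophet. The last upper bound comes from i.i.d.\ items of size one.}
\label{tab:bounds}
\end{table}

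\subsection{Our Approach and Results}\label{sec:approach}

\paragraph{An exact guarantee for every item.}
We inspect the items from largest to smallest. Each item is offered space with the same
probability $c$, and the offer is made in the states of lowest load, as in the magician of
\citet{Alaei14}. An active item is then accepted with probability exactly $c$, provided that
it fits in all of these states. So the whole analysis is a bound on one number: the
probability that the knapsack is too full for the next item.

\paragraph{Weights and deficits.}
To bound this probability we give the items weights under which every feasible set weighs
at most one. A set that blocks the next item may weigh somewhat less than one, and the
states that do not block have to make up the difference. They can do so because the lowest
loads are served first. Whenever an item pushes some state over the limit, it is also
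offered to all the nearly empty states. This gives Theorem~\ref{thm:crs}, which is tight for
every scaling $b\le1$ of the hull, even against offline schemes. The proof uses only $n$
explicit inequalities valid for the hull, and the scheme can be run in polynomial time with
an arbitrarily small loss.

\paragraph{Beyond the correlation gap.}
The hull records how often the prophet takes each item, but not how the choice depends on
the item's value. We call a value \emph{secure} if the prophet takes the item with
probability close to one when it has that value. A value that is not secure can be served
more often than the prophet serves it, which makes up for a lower chance of an offer. Secure
values have no such slack. However, the prophet almost always finds room for them, so a
random sample of them can be accepted ahead of their turn at little cost.
Theorem~\ref{thm:beat} combines these observations.

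\paragraph{Contributions.}
We (i)~determine the optimal contention resolution guarantee for the knapsack hull at every
scale $b\le1$, and attain it online; (ii)~prove an order-selection prophet inequality with
ratio strictly above the correlation gap; and (iii)~derive a posted-price guarantee for
knapsack auctions and a $1/2$ guarantee for several knapsacks.

\subsection{Related Work}\label{sec:related}

\paragraph{Knapsack prophet inequalities and contention resolution.}
\citet{CVZ14} introduced contention resolution schemes, related them to the correlation
gap, and gave schemes for knapsack. \citet{FSZ21} gave an online scheme. The rule of serving
the least loaded states is due to \citet{Alaei14} for unit sizes and was used for general
small sizes by \citet{AHL13}. \citet{JMZ22} instead serve the most loaded states in which
the item fits. Their result and that of \citet{MMS25} also allow random sizes. Our results
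need known sizes, since we sort by them. \citet{BKNS12} combined sorting by size with an
extra constraint on large items to round sparse packing programs.

\paragraph{Weight functions for bin packing.}
Weighting arguments for packing go back to \citet{JDUGG74}. Functions under which every
feasible set weighs at most one are called dual feasible; see \citet{FS01}. For small
thresholds our weight function is the one behind the lower bound of \citet{MT90}.

\paragraph{Order selection.}
The model is due to \citet{Hill83}. \citet{PT22} and \citet{BC23} randomize the moment at
which each item is inspected and tie its threshold to that moment. \citet{PT26} state the
underlying requirement explicitly: given its value, an item should be accepted with a fixed
fraction of the probability that the prophet takes it. We use this item-wise formulation,
and the early round of Section~\ref{sec:beat} is a two-point randomization of inspection
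times. None of our proofs relies on the sharp single-item bound.

\subsection{Organization}
Section~\ref{sec:model} gives the model and the algorithm. Section~\ref{sec:crs} determines
the correlation gap, Section~\ref{sec:beat} beats it, and Section~\ref{sec:conclusion} lists
open problems. Appendix~\ref{app:poly} treats running time, and
Appendix~\ref{app:applications} treats pricing and several knapsacks.

\section{Model and Algorithmic Framework}\label{sec:model}

Number the items so that $1\ge s_1\ge\dots\ge s_n>0$. For a set $S$ of items write
$s(S)=\sum_{i\in S}s_i$ and $V(S)=\sum_{i\in S}V_i$. The set is \emph{feasible} if
$s(S)\le1$. Let $P$ be the convex hull of the indicator vectors of the feasible sets. It is
closed under decreasing coordinates within the nonnegative orthant.

\subsection{Contention Resolution and the Prophet}

Let $x\in[0,1]^n$, and let each item $i$ be \emph{active} independently with probability
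$x_i$. A \emph{contention resolution scheme} knows $x$ and returns a feasible set of active
items. It is \emph{$c$-balanced} if it returns each $i$ with probability at least $cx_i$.
An offline scheme sees all active items at once. An online scheme learns whether an item is
active when it inspects the item, and must then decide on it. For $b\in(0,1]$, the
\emph{correlation gap at scale $b$} is
\[
 \kappa(b):=\inf\ \frac{\E\bigl[\max\{\sum_{i\in S}w_i: S\text{ is a feasible set of active items}\}\bigr]}{\sum_iw_ix_i},
\]
where the infimum is over all sizes, all $x\in bP$, and all $w\ge0$ with a positive
denominator. Some authors use the reciprocal. If a $c$-balanced scheme exists for all sizes
and all $x\in bP$, then $\kappa(b)\ge c$.

For the prophet problem, write $V_i=v_i(\xi_i)$, where $v_i$ is nonincreasing and the
\emph{quantiles} $\xi_i$ are independent and uniform on $[0,1]$. The gambler may be assumed
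to see $\xi_i$, since she can sample it given $V_i$. Let $O$ be the feasible set of maximum
value, with ties broken by a fixed order on sets. We assume that $\OPT:=\E[V(O)]$ is
positive and finite. Raising $V_i$ adds the same amount to every set containing $i$, so
\begin{equation}\label{eq:stable}
 \text{if $i\in O$ and $\xi_i$ alone is decreased, then $O$ does not change.}
\end{equation}
In particular, the \emph{selection curve} $\pi_i(\xi):=\Pp(i\in O\mid\xi_i=\xi)$ is
nonincreasing. It satisfies
\begin{equation}\label{eq:curves}
 \Bigl(\int_0^1\pi_i\Bigr)_{i}=\E[\ind_O]\in P,
 \qquad
 \OPT=\sum_i\int_0^1v_i\pi_i .
\end{equation}
We write $\ALG^\star$ for the supremum of the expected reward over all order-selection
algorithms.

\subsection{Lowest Loads First}

\begin{tcolorbox}
\begin{center}
\small\textbf{Algorithm: Decreasing Sizes, Lowest Loads First}
\end{center}
The parameters are levels $c_1,\dots,c_n\in[0,1]$. For $i=1,\dots,n$:
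\begin{enumerate}
\item Let $W_i$ be the total size accepted so far, and let $F_i$ be its distribution
function over all runs of the algorithm.
\item Draw $U_i$ uniformly from $[0,1]$. Make an \emph{offer} to item $i$ if
\[
 F_i(W_i-)+U_i\bigl(F_i(W_i)-F_i(W_i-)\bigr)\le c_i.
\]
\item Accept item $i$ if it has an offer, is active, and fits.
\end{enumerate}
\end{tcolorbox}

The left side in Step~2 is uniform on $[0,1]$. Hence the offer has probability $c_i$, and it
is independent of item $i$ itself. Moreover, if an offer is made with positive probability
at some load, then it is made almost surely at every smaller load.

\begin{definition}
Step $i$ is \emph{valid} if $\Pp(W_i>1-s_i)\le1-c_i$.
\end{definition}

In a valid step, an item with an offer almost surely fits. It is therefore accepted with
probability exactly $c_ix_i$. Our task is to show that all steps are valid.

\section{From Weight Functions to the Correlation Gap}\label{sec:crs}

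\subsection{The Weights}

Fix a threshold $t\in(0,1]$. It will be the size of the next item to be inspected. Call a
size $s\ge t$ \emph{huge} if $s>1-t$. Among the other sizes $s\ge t$, call $s$ \emph{big} if
$s>(1-t)/2$ and \emph{small} otherwise. Define a weight $\omega_t(s)$ and a unit $d_t$ by
\[
\begin{array}{c|cccc|c}
 \omega_t(s) & s<t & \text{small} & \text{big} & \text{huge} & d_t\\ \hline
 t\le1/5 & 0 & s & s & 1 & t\\
 t>1/5 & 0 & 1/4 & 1/2 & 1 & 1/4
\end{array}
\]
and put $\omega_t(S)=\sum_{j\in S}\omega_t(s_j)$. Note that $d_t\le1/4$.

\begin{lemma}[Weights]\label{lem:weights}
Let $S$ be a set of items of size at least $t$.
\begin{enumerate}
\item[(a)] If $S$ is feasible, then $\omega_t(S)\le1$.
\item[(b)] A small item weighs at least $d_t$, and a big item at least $2d_t$.
\item[(c)] If $s(S)>1-t$, then $\omega_t(S)\ge1-d_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ contains a huge item, then (c) is clear, and (a) holds because no further item fits.
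Assume that $S$ has no huge item.

For $t\le1/5$, weights are sizes. This gives (a) and (c), and (b) follows from
$(1-t)/2\ge2t$.

Let $t>1/5$. Part (b) is immediate. Two big items have total size above $1-t$, so a feasible
set containing two of them contains nothing else. One big item leaves less than
$(1+t)/2<3t$ space, so it is joined by at most two small items. A feasible set has at most
four items in all. In each case the weight is at most one, which proves (a). For (c), a set
of size above $1-t$ has either at least three items, or two items of which at least one is
big. Either way it weighs at least $3/4$.
\end{proof}

By part (a), $P$ is contained in the polytope
\begin{equation}\label{eq:Q}
 Q:=\Bigl\{x\in[0,1]^n:\ \sum_j\omega_{s_i}(s_j)\,x_j\le1\ \text{ for every }i\Bigr\}.
\end{equation}

\subsection{The Blocking Probability}

The next proposition is the core of the paper. We state it for arbitrary activation
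probabilities, because Section~\ref{sec:beat} applies it slightly outside the hull.

\begin{proposition}[Blocking bound]\label{prop:block}
Let $c\in[1/2,1]$ and $x\in[0,1]^n$, and fix an item $i$. Suppose that every step $j<i$ is
valid and has $c_j\le c$. Put $t=s_i$ and $\Omega=\sum_{j<i}\omega_t(s_j)c_jx_j$. Then
\[
 \Pp(W_i>1-t)\le1-c+4\pos{\Omega-(1-c)}.
\]
\end{proposition}

All items before $i$ have size at least $t$, so each is huge, big, or small. For $j\le i$
let $A_j$ be the set accepted before step $j$, and define
\begin{align*}
 \beta_j&:=\Pp(A_j\text{ has no huge item and }W_j>1-t),\\
 \ell_j&:=\Pp(A_j=\varnothing)+\Pp(A_j\text{ is a single small item}),\\
 D_j&:=2\,\Pp(A_j=\varnothing)+\Pp(A_j\text{ is a single small item}).
\end{align*}
The \emph{deficit} $D_j$ counts the units by which the lightest states fall short of two
units. It is nonincreasing in $j$, and $D_j\le2\ell_j$. We first show that $\beta$ cannot
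grow without using up the deficit.

\begin{lemma}[Deficit]\label{lem:deficit}
Under the assumptions of Proposition~\ref{prop:block}, if $\beta_i>0$ then $D_i\le c$ or
$D_i+\beta_i\le2c$.
\end{lemma}

\begin{proof}
Consider a step $j<i$ with $\beta_{j+1}>\beta_j$. Then item $j$ is not huge, and with
positive probability it is accepted at a load $W_j\le1-t<W_j+s_j$. Such a load is positive,
since $s_j\le1-t$. It therefore includes an earlier item, so $W_j\ge s_j$ and hence
$W_j>(1-t)/2$.

It follows that item $j$ has an offer almost surely at every load up to $(1-t)/2$. These
loads include the states counted by $\ell_j$, and none of them contributes to the increase
of $\beta$. Since the step is valid, an active item with an offer is accepted. Thus
\begin{equation}\label{eq:step}
 \ell_j\le c,\qquad
 \beta_{j+1}-\beta_j\le x_j(c-\ell_j),\qquad
 D_j-D_{j+1}\ge x_j\ell_j .
\end{equation}

At the first step $j$ in which $\beta$ increases, we have $\beta_j=0$ and
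$D_j\le2\ell_j\le2c$. Suppose now that $D_i>c$. Then $\ell_j\ge D_j/2>c/2$ for all $j\le i$.
By~\eqref{eq:step}, the sum $D+\beta$ does not increase in any step in which $\beta$
increases. It does not increase in the other steps either. Hence $D_i+\beta_i\le2c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Write $d=d_t$, $\beta=\beta_i$, and $D=D_i$. Let $h$ be the probability that $A_i$ contains
a huge item, so that $\Pp(W_i>1-t)=h+\beta$. Put $\Delta:=h+\beta-(1-c)$. We may assume that
$\Delta>0$, and we must show that $\Omega\ge1-c+\Delta/4$.

The earlier steps are valid, so $\Omega=\E[\omega_t(A_i)]$. By Lemma~\ref{lem:weights}(c),
$\Omega\ge h+(1-d)\beta$. If $h\ge1-c$, this is at least $1-c+3\Delta/4$, and we are done.

Suppose that $h<1-c$, and put $\beta_0:=1-c-h$. Then $0<\beta_0\le1-c$ and
$\beta=\beta_0+\Delta$. The states with $W_i\le1-t$ have probability $c-\Delta$. By
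Lemma~\ref{lem:weights}(b), each of them weighs at least $2d$, except for the empty set and
the single small items, which fall short by at most $2d$ and $d$. Therefore
\begin{align*}
 \Omega&\ge h+(1-d)\beta+2d(c-\Delta)-dD\\
 &=1-c+d\,(2c-\beta_0-D)+(1-3d)\Delta .
\end{align*}
We claim that $\beta_0+D\le2c$. By Lemma~\ref{lem:deficit}, either
$\beta_0+D\le\beta+D\le2c$, or $D\le c$ and then $\beta_0+D\le1\le2c$. Since $1-3d\ge1/4$,
the proposition follows.
\end{proof}

\subsection{The Guarantee and Its Optimality}

\begin{theorem}[Optimal contention resolution]\label{thm:crs}
Let $b\in(0,1]$ and $x\in bQ$; in particular, $x$ may be any point of $bP$. If
$c_i\le1/(1+b)$ for all $i$, then every step is valid, and item $i$ is accepted with
probability exactly $c_ix_i$. Hence there is an online scheme, inspecting the items by
decreasing size, that is $1/(1+b)$-balanced on $bP$.
\end{theorem}

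\begin{proof}
Put $c=1/(1+b)$ and argue by induction on $i$. If the earlier steps are valid, then
\eqref{eq:Q} gives $\Omega\le cb=1-c$. Proposition~\ref{prop:block} then gives
$\Pp(W_i>1-s_i)\le1-c\le1-c_i$.
\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
\leavevmode
\begin{enumerate}
\item[(a)] For every $b\in(0,1]$ we have $\kappa(b)=1/(1+b)$. No scheme, even offline, has a
better balance on $bP$ for all sizes.
\item[(b)] If an adversary fixes the order, no online scheme has balance above $1/3$ on $P$
for all sizes.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Theorem~\ref{thm:crs} gives $\kappa(b)\ge1/(1+b)$. For the converse, fix $\eta\in(0,1)$.
Take one item of size one with probability $b(1-\eta)$ and weight one. Add $k$ items of size
$1/k$, each with probability $b\eta$ and weight $1/(kb\eta)$. Then $x\in bP$ and
$\sum_iw_ix_i=b(1-\eta)+1$. The total weight $Y$ of the active items of size $1/k$ has mean
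one and variance at most $1/(kb\eta)$. A feasible set of active items weighs at most
$\max(1,Y)$, whose mean is at most $1+(kb\eta)^{-1/2}$. Let $k\to\infty$ and then
$\eta\to0$.

(b) Present $k$ items of size $1/k$ with probability $\eta$ each, then an item of size one
with probability $1-2\eta$, and finally an item of size one with probability $\eta$. This
point lies in $P$. Consider a $c$-balanced scheme. Let $T$ be the event that it accepts one
of the first $k$ items, and let $N$ be the number of active items among them. Then
$ck\eta\le\E[N\ind_T]\le k\eta\,\Pp(T)+\sqrt{k\eta}$. The next item is accepted with
probability at least $c(1-2\eta)$. The last item is independent of the past, so the knapsack
must be empty before it with probability at least $c$. These three events are disjoint, so
$3c\le1+2\eta+(k\eta)^{-1/2}$. Take the same limits.
\end{proof}

We will use Theorem~\ref{thm:crs} in the following form.

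\begin{corollary}[Item-wise guarantee]\label{cor:half}
Suppose that each item is declared active by a rule that depends only on its own quantile
and its own independent coins. If the vector of activation probabilities lies in $P$, then
the gambler can collect half of the expected total value of the active items. In particular,
she can ensure $\Pp(i\text{ is accepted}\mid\xi_i)=\pi_i(\xi_i)/2$ for all $i$, and so
$\ALG^\star\ge\OPT/2$.
\end{corollary}

\begin{proof}
Use the levels $c_i=1/2$. The offer to an item is independent of its quantile and its coins.
For the second statement, activate $i$ with probability $\pi_i(\xi_i)$ and
use~\eqref{eq:curves}.
\end{proof}

\section{A Competitive Ratio Above \texorpdfstring{$1/2$}{1/2}}\label{sec:beat}

\begin{theorem}[Beyond the correlation gap]\label{thm:beat}
There is an absolute constant $\delta>0$ such that $\ALG^\star\ge(1/2+\delta)\OPT$ for all
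sizes and all independent nonnegative values.
\end{theorem}

We normalize $\OPT=1$. For $\eps\in(0,1/2]$, call a quantile $\xi$ of item $i$
\emph{$\eps$-secure} if $\pi_i(\xi)\ge1-\eps$, and \emph{ordinary} otherwise. Let $R_\eps$
be the random set of items whose quantile is $\eps$-secure. It contains the items
independently, with probabilities that we denote by $a_i$. For a set $C$ of items put
\[
 H_\eps(C):=\E[V(O\cap R_\eps\cap C)],\qquad H_\eps:=H_\eps(\{1,\dots,n\}).
\]
Thus $H_\eps\in[0,1]$ is the share of the prophet's reward that comes from secure values.
It is nondecreasing in $\eps$.

\paragraph{Overview.}
If $H_\eps$ is small, we gain by favoring the ordinary values (Lemma~\ref{lem:ordinary}).
If it is not small, we gain by accepting a sample of the secure values early
(Lemma~\ref{lem:early}). The early round loses what the prophet earns on a certain rare
event. If that loss is significant, we gain by favoring the rare event instead
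(Lemmas~\ref{lem:event} and~\ref{lem:rare}).

\subsection{Three Perturbations of the Basic Algorithm}

Each perturbation uses the fact that an ordinary quantile can be activated with a
probability somewhat larger than $\pi_i(\xi)$.

\begin{lemma}[Favoring ordinary values]\label{lem:ordinary}
$\ALG^\star\ge\frac12+\frac{\eps}{10}(1-5H_\eps)$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/10$ and use the levels $c_i=1/2-4\eta$. Activate a secure quantile with
probability $\pi_i(\xi)$, and an ordinary one with probability
$\pi_i(\xi)(1/2+\eta)/(1/2-4\eta)$. The latter is at most one, because
$(1/2+\eta)(1-\eps)\le1/2-4\eta$. The resulting activation probabilities satisfy
$c_ix_i\le(1/2+\eta)\int\pi_i$. By~\eqref{eq:curves} and~\eqref{eq:Q}, we have
$\Omega\le1/2+\eta$ at every step. Proposition~\ref{prop:block} with $c=1/2$ now shows by
induction that $\Pp(W_i>1-s_i)\le1/2+4\eta$, so all steps are valid. The expected reward is
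$(1/2-4\eta)H_\eps+(1/2+\eta)(1-H_\eps)$.
\end{proof}

\begin{lemma}[Favoring a rare event]\label{lem:event}
Let $E$ be an event of probability $p$, determined by the quantiles and by independent
auxiliary randomness. Put $Y=\E[V(O\setminus R_\eps)\ind_E]$. Then
\[
 \ALG^\star\ge\frac{1+\eps Y}{2(1+\eps p)} .
\]
\end{lemma}

\begin{proof}
Let $g_i(\xi):=\pi_i(\xi)+\eps\,\Pp(i\in O\setminus R_\eps,\,E\mid\xi_i=\xi)$. For secure
$\xi$ this is $\pi_i(\xi)$. For ordinary $\xi$ it is at most $(1+\eps)(1-\eps)\le1$. The
vector $(\int g_i)_i$ equals $\E[\ind_O]+\eps\,\E[\ind_{O\setminus R_\eps}\ind_E]$, which
lies in $(1+\eps p)P$. Activate $i$ with probability $g_i(\xi_i)/(1+\eps p)$ and apply
Corollary~\ref{cor:half}.
\end{proof}

\begin{lemma}[Favoring rarely secure items]\label{lem:rare}
Let $C$ be a set of items with $\alpha:=\sum_{i\in C}a_i\le1$. Then
$\ALG^\star\ge\frac12+\eps\bigl(H_\eps(C)/2-\alpha\bigr)$.
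\end{lemma}

\begin{proof}
Mark each item of $C$ independently with probability $\eps$, and inspect the marked items
first. If one of them is secure, accept the first such item and stop. For any given item,
the chance that some other item is marked and secure is at most $\eps\alpha$. So this round
earns at least $(1-\eps\alpha)\eps H_\eps(C)$.

With probability at least $1-\eps\alpha$, no marked item is secure. Conditional on this
event the items remain independent. For $i\in C$, the event that $i$ is unmarked and has
quantile $\xi$ then has density $\rho_i=(1-\eps)/(1-\eps a_i)\ge1-\eps$ in $\xi$. Let
$g_i=(1-\eps)\pi_i$ on the secure quantiles and $g_i=\pi_i$ on the ordinary ones, so that
$g_i\le\rho_i$. Declare $i\in C$ active if it is unmarked and a coin of bias
$g_i(\xi_i)/\rho_i$ succeeds. Activate each $i\notin C$ with probability $\pi_i(\xi_i)$. The
activation probabilities are at most $\int\pi_i$, so Corollary~\ref{cor:half} earns
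$(1-\eps H_\eps(C))/2$. The total is at least
$(1-\eps\alpha)(1+\eps H_\eps(C))/2$, which implies the claim.
\end{proof}

\subsection{The Early Round}\label{sec:early}

Fix $0<\eps<\eps'\le1/2$ and $0<\lambda\le\eps'/2$. In this subsection ``secure'' and
``ordinary'' refer to $\eps$, and $R=R_\eps$. Independently of everything else, label each
item \emph{early} with probability $\lambda$, \emph{released} with probability $\lambda/2$,
and \emph{normal} otherwise. Let $A$ be the set of early items in $R$, and let $B$ be the
set of released items in $R$.

The gambler will accept $A$ first. The released items appear only in the analysis: we remove
them from the prophet's set to make room for those items of $A$ that the prophet does not
take. Define
\[
 O':=O\setminus(A\cup B),\qquad
 E:=\{s(A\setminus O)>s(B\cap O)\},\qquad p:=\Pp(E).
\]
Outside the \emph{failure event} $E$,
\begin{equation}\label{eq:fit}
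 s(A)+s(O')=s(O)+s(A\setminus O)-s(B\cap O)\le1 .
\end{equation}

\begin{lemma}[Failure is rare]\label{lem:failure}
$p\le14\sqrt\eps/\lambda$.
\end{lemma}

\begin{proof}
Let $N=R\setminus O$, so that $\Pp(i\in N)\le\eps a_i$. The sets $A\setminus O$ and
$B\setminus O$ are disjoint subsets of $N$. Hence $E$ implies $s(N)>s(B)$. Put
$M=\eps^{-1/2}$. If $\sum_ia_i\le M$, then $p\le\Pp(N\ne\varnothing)\le\sqrt\eps$.

Otherwise, by continuity there is $\tau>0$ such that the truncated sizes
$z_i=\min(s_i/\tau,1)$ satisfy $\sum_ia_iz_i=M$. Write $z(S)=\sum_{i\in S}z_i$. The set $N$
contains an item with $z_i=1$ with probability at most $\eps M=\sqrt\eps$. By Markov's
inequality, $z(N)\ge\lambda M/4$ with probability at most $4\eps/\lambda$. The variable
$z(B)$ is a sum of independent terms in $[0,1]$ with mean $\lambda M/2$. By Chebyshev's
inequality, $z(B)\le\lambda M/4$ with probability at most $8/(\lambda M)=8\sqrt\eps/\lambda$.
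If none of these three events occurs, then $s(N)=\tau z(N)<\tau z(B)\le s(B)$. Adding the
three probabilities proves the lemma.
\end{proof}

\begin{lemma}[Reward with an early round]\label{lem:early}
\[
 \ALG^\star\ge\frac12+\frac{\lambda}{4}H_\eps-\frac{\lambda}{2}\bigl(H_{\eps'}-H_\eps\bigr)
 -\frac{2\lambda^2}{(\eps')^2}-\E[V(O)\ind_E].
\]
\end{lemma}

\begin{proof}
\emph{The algorithm.}
Inspect all early items, and accept each secure one that fits. If $s(A)>1$, stop; by
\eqref{eq:fit} this happens only on $E$. Otherwise exactly $A$ has been accepted. Condition
on the set $A$ and on nothing else. The items $j\notin A$ remain independent, each
conditioned on not being both early and secure. The event that $j$ is not early and has
quantile $\xi$ has density $\rho_j=(1-\lambda)/(1-\lambda a_j)$ in $\xi$.

Let $t_j(\xi)$ be the conditional density of the event that $\xi_j=\xi$, $j\in O'$, and $E$
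does not occur. By~\eqref{eq:fit}, the vector $(\int t_j)_j$ lies in the convex hull of the
sets that fit in the remaining capacity $1-s(A)$. Put $g_j=\min(t_j,\rho_j)$. Declare $j$
active if it is not early and a coin of bias $g_j(\xi_j)/\rho_j$ succeeds. Apply
Corollary~\ref{cor:half} to the remaining capacity. This second round earns
$\frac12\sum_j\int v_jg_j$.

\emph{The reward.}
Let $L:=\E\bigl[\sum_{j\notin A}\int v_j\pos{t_j-\rho_j}\bigr]$ be the value lost by the
truncation. The two rounds together earn at least
\[
 \E\bigl[\bigl(V(A\cap O)+\tfrac12V(O')\bigr)\ind_{E^c}\bigr]-\tfrac12L .
\]
The labels are independent of the values, so $\E[V(A\cap O)]=\lambda H_\eps$ and
$\E[V(O')]=1-\frac32\lambda H_\eps$. Also $V(A\cap O)+\frac12V(O')\le V(O)$. The reward is
therefore at least
\begin{equation}\label{eq:reward}
 \frac12+\frac\lambda4H_\eps-\E[V(O)\ind_E]-\frac12L .
\end{equation}

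\emph{The truncation.}
Given $A\not\ni j$, the density of $\xi_j$ is $\rho_j$ at secure quantiles and
$1/(1-\lambda a_j)$ at ordinary ones. So nothing is truncated at a secure quantile. Fix an
ordinary quantile $\xi$, condition on $\xi_j=\xi$, and let
$\Pi:=\Pp(j\in O\mid A,\ \xi_j=\xi)$. Now $A$ depends only on the other items, and
$\E[\Pi]=\pi_j(\xi)$. Since $t_j(\xi)\le\Pi/(1-\lambda a_j)$ and
$\Pp(j\notin A)=1-\lambda a_j$, the pair $(j,\xi)$ contributes to $L$ at most
\[
 v_j(\xi)\,\E\bigl[\pos{\Pi-1+\lambda}\bigr]\dd\xi .
\]
We always have $\pos{\Pi-1+\lambda}\le\lambda\Pi$. Hence the ordinary quantiles that are
$\eps'$-secure contribute at most $\lambda(H_{\eps'}-H_\eps)$ in total.

For the other quantiles, $\pi_j(\xi)<1-\eps'$. Let $f$ be the indicator of $j\in O$, as a
function of the quantiles of the other items, and let $f=\sum_Tf_T$ be its orthogonal
decomposition \citep{ES81}. Conditioning on the early set and its quantiles keeps exactly
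those terms for which all of $T$ is early. The set $A$ is a function of this information, so
\[
 \operatorname{Var}(\Pi)\le\sum_{T\ne\varnothing}\lambda^{|T|}\,\E[f_T^2]
 \le\lambda\operatorname{Var}(f)\le\lambda\,\pi_j(\xi).
\]
Since $\lambda\le\eps'/2$, Chebyshev's inequality gives
\[
 \E\bigl[\pos{\Pi-1+\lambda}\bigr]\le\lambda\,\Pp(\Pi>1-\lambda)
 \le\frac{4\lambda^2}{(\eps')^2}\,\pi_j(\xi).
\]
Thus $L\le\lambda(H_{\eps'}-H_\eps)+4\lambda^2/(\eps')^2$. Substitute this
into~\eqref{eq:reward}.
\end{proof}

A rare event can still carry much of the prophet's reward. The ordinary part of that reward
is handled by Lemma~\ref{lem:event}. The next lemma reduces the secure part to
Lemma~\ref{lem:rare}.

\begin{lemma}[Secure values on the failure event]\label{lem:secure-failure}
For every $\gamma>0$ with $\gamma\ge2p$, there is a set $C$ of items such that
\[
 \sum_{j\in C}a_j\le\frac{4p}{\gamma^2}
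 \qquad\text{and}\qquad
 \E[V(O\cap R)\ind_E]\le H_\eps(C)+2(\gamma+\eps).
\]
\end{lemma}

\begin{proof}
For items with $a_j>0$, put $q_j=\Pp(E\mid j\in R)$, and let $C=\{j:q_j>\gamma\}$. If
$a_j=1$, then $q_j=p$ and $j\notin C$. The indicators of the events $j\in R$ are
independent, and the covariance of the $j$th one with $\ind_E$ is $a_j(q_j-p)$. Bessel's
inequality gives
\[
 \sum_{j\in C}\frac{a_j(q_j-p)^2}{1-a_j}\le\operatorname{Var}(\ind_E)\le p .
\]
As $q_j-p\ge\gamma/2$ on $C$, the first claim follows.

Let $\xi$ and $\xi'$ be secure quantiles of item $j$. Fix the labels and the other
quantiles. If $j\in O$ at both $\xi$ and $\xi'$, then by~\eqref{eq:stable} the set $O$ is
the same at both. So are $A$ and $B$, and therefore $E$ occurs at both or at neither. Hence
\[
 \Pp(j\in O,\,E\mid\xi_j=\xi)\le\Pp(E\mid\xi_j=\xi')+\Pp(j\notin O\mid\xi_j=\xi').
\]
Averaging over the secure $\xi'$ bounds the left side by $q_j+\eps$. For $j\notin C$, this
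is at most $\gamma+\eps\le2(\gamma+\eps)\pi_j(\xi)$. So the items outside $C$ contribute at
most $2(\gamma+\eps)$ to $\E[V(O\cap R)\ind_E]$, and those in $C$ contribute at most
$H_\eps(C)$.
\end{proof}

\subsection{The Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:beat}]
Define $\eps_0=1/10$ and $\eps_{k+1}=\eps_k^{62}$. The numbers $H_{\eps_k}$ are
nonincreasing in $k$ and lie in $[0,1]$. Hence some $k\in\{0,\dots,23\}$ satisfies
$H_{\eps_k}-H_{\eps_{k+1}}\le1/24$. Put
\[
 \eps'=\eps_k,\qquad \eps=\eps_{k+1},\qquad
 \lambda=\frac{(\eps')^2}{400},\qquad \gamma=\frac{\lambda}{1000}.
\]
Then $\eps\le\gamma/4$ and $\sqrt\eps\le10^{-23}(\eps')^8$. By Lemma~\ref{lem:failure},
\[
 p\le\frac{14\sqrt\eps}{\lambda}\le\frac{\gamma^3}{40}.
\]
Let $C$ be the set from Lemma~\ref{lem:secure-failure}, so that
$\sum_{j\in C}a_j\le\gamma/10$. Let $Y=\E[V(O\setminus R_\eps)\ind_E]$. There are four
cases.
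\begin{enumerate}
\item If $H_\eps\le1/6$, then Lemma~\ref{lem:ordinary} gives $\ALG^\star\ge1/2+\eps/60$.
\item If $Y\ge2\gamma$, then Lemma~\ref{lem:event} and $p\le\gamma$ give
$\ALG^\star\ge1/2+\eps\gamma/4$.
\item If $H_\eps(C)\ge\gamma$, then Lemma~\ref{lem:rare} gives
$\ALG^\star\ge1/2+2\eps\gamma/5$.
\item Otherwise, Lemma~\ref{lem:secure-failure} gives
$\E[V(O)\ind_E]\le2\gamma+\gamma+2(\gamma+\eps)\le7\gamma$. By Lemma~\ref{lem:early},
\[
 \ALG^\star\ge\frac12+\lambda\Bigl(\frac1{24}-\frac1{48}-\frac1{200}-\frac7{1000}\Bigr)
 \ge\frac12+\frac{\lambda}{200}.
\]
\end{enumerate}
In every case $\ALG^\star\ge1/2+\eps^2$. The theorem holds with $\delta=\eps_{24}^2$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Sorting by size and serving the lowest loads first resolves contention in a knapsack as well
as any offline scheme can, and it shows that the correlation gap is $1/2$. That value is not
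the limit of order selection against the prophet.

The main open problem is the exact competitive ratio, which lies between $1/2+\delta$ and
the single-item constant $0.7454\ldots$. Our proof is designed only to show that $\delta$ is
positive, and a useful numerical value will need a different treatment of the secure values.
A second problem concerns monotonicity. Our scheme is not claimed to be monotone in the
sense of \citet{CVZ14}. A monotone scheme with the same balance would extend
Theorem~\ref{thm:crs} to submodular objectives.

\section*{AI Disclosure}
The results and the text of this paper were produced by an AI system. No proof relies on a
computer calculation.

\appendix

\section{Polynomial-Time Implementation}\label{app:poly}

The algorithm of Section~\ref{sec:model} refers to the exact distribution of the load.
Sampling is enough, because Theorem~\ref{thm:crs} allows any levels up to $1/(1+b)$.

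\begin{proposition}
Let $b\in(0,1]$, $c=1/(1+b)$, and $\eta\in(0,1/4)$. Given $x\in bQ$, there is a
$(c-2\eta)$-balanced online scheme that runs in time polynomial in the input length and
$1/\eta$.
\end{proposition}

\begin{proof}
We fix the offer rules one at a time. For step $i$, simulate the first $i-1$ steps $N\ge4/\eta$
times under the rules already fixed. Attach an independent uniform number to each simulated
load. Let $\theta_i$ be the $\lceil(c-\eta/2)N\rceil$-th smallest of the resulting pairs in
lexicographic order. In the real run, make an offer if $(W_i,U_i)\le\theta_i$.

This is the rule of Section~\ref{sec:model} at some level $c_i$, and $c_i$ is distributed as
the corresponding order statistic of $N$ uniform variables. By Hoeffding's inequality,
$c_i\in[c-\eta,c]$ except with probability $2e^{-N\eta^2/8}$. With
$N=O(\eta^{-2}\log(n/\eta))$, all levels lie in this interval with probability at least
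$1-\eta$. On that event Theorem~\ref{thm:crs} applies. The balance is thus at least
$(1-\eta)(c-\eta)\ge c-2\eta$. The output is always feasible, since an item is accepted only
if it fits.
\end{proof}

The polytope $Q$ has only $n$ constraints besides the bounds on the coordinates. So the
scheme can be used without optimizing over $P$.

\section{Posted Prices and Several Knapsacks}\label{app:applications}

In a \emph{knapsack auction}, buyer $i$ has a public size $s_i$ and a private value, and the
seller may serve any feasible set. Assume that the values are independent and have positive
continuous densities on bounded intervals.

\begin{corollary}
In every knapsack auction, the seller can earn at least $1/2+\delta$ of the optimal expected
revenue by approaching the buyers in a fixed order and posting prices that depend only on
the buyer and the remaining capacity.
\end{corollary}

\begin{proof}
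We use two facts from \citet{Myerson81}. Let $\bar\varphi_i$ be the ironed virtual value of
buyer $i$. First, the optimal revenue is the value of $\OPT$ for the independent variables
$\max(\bar\varphi_i,0)$. Second, for each $\tau$, the price that sells exactly on
$\{\bar\varphi_i\ge\tau\}$ earns $\E[\bar\varphi_i\ind\{\bar\varphi_i\ge\tau\}]$.

Apply Theorem~\ref{thm:beat} to these variables. The order is drawn before any value is
seen, so some fixed order attains $\ALG^\star$. For that order, backward induction gives an
optimal rule that accepts a fitting buyer $i$ if and only if $\bar\varphi_i\ge\tau$. Here
$\tau\ge0$ is the drop in the continuation value caused by accepting, which depends only on
$i$ and the remaining capacity. Post the corresponding prices.
\end{proof}

The guarantee $1/2$ extends to several knapsacks with arbitrary capacities. Item $i$ keeps
its size $s_i$ but now has a vector of nonnegative values, one for each knapsack. The
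vectors are independent across items, and the entries of one vector may be correlated. Each
item can be placed in at most one knapsack.

\begin{corollary}
With several knapsacks, inspecting the items by decreasing size is $1/2$-competitive against
the expected value of the best assignment.
\end{corollary}

\begin{proof}
On seeing the vector of item $i$, sample fresh vectors for all other items and compute an
optimal assignment with fixed tie-breaking. Declare $i$ active for the knapsack to which it
is assigned, if there is one. For each knapsack, the items are active independently, and the
activation probabilities lie in the convex hull of the sets that fit in it. Run a separate
copy of the algorithm with levels $1/2$ for each knapsack. All copies use the same order,
and each item is active for at most one of them. By Theorem~\ref{thm:crs}, each copy
collects half of the expected value that the prophet places in its knapsack.
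\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Agrawal et~al.(2012)]{ADSY12}
S.~Agrawal, Y.~Ding, A.~Saberi, and Y.~Ye.
Price of correlations in stochastic optimization.
\emph{Operations Research}, 60(1), 2012.

\bibitem[Alaei(2014)]{Alaei14}
S.~Alaei.
Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers.
\emph{SIAM Journal on Computing}, 43(2), 2014.

\bibitem[Alaei et~al.(2013)]{AHL13}
S.~Alaei, M.~Hajiaghayi, and V.~Liaghat.
The online stochastic generalized assignment problem.
In \emph{APPROX}, 2013.

\bibitem[Bansal et~al.(2012)]{BKNS12}
N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan.
Solving packing integer programs via randomized rounding with alterations.
\emph{Theory of Computing}, 8, 2012.

\bibitem[Beyhaghi et~al.(2021)]{BGLPS21}
H.~Beyhaghi, N.~Golrezaei, R.~Paes~Leme, M.~P\'al, and B.~Sivan.
Improved revenue bounds for posted-price and second-price mechanisms.
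\emph{Operations Research}, 69(6), 2021.

\bibitem[Bubna and Chiplunkar(2023)]{BC23}
A.~Bubna and A.~Chiplunkar.
Prophet inequality: Order selection beats random order.
In \emph{EC}, 2023.

\bibitem[Chawla et~al.(2010)]{CHMS10}
S.~Chawla, J.~D. Hartline, D.~L. Malec, and B.~Sivan.
Multi-parameter mechanism design and sequential posted pricing.
In \emph{STOC}, 2010.

\bibitem[Chekuri et~al.(2014)]{CVZ14}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Submodular function maximization via the multilinear relaxation and contention resolution schemes.
\emph{SIAM Journal on Computing}, 43(6), 2014.

\bibitem[D\"utting et~al.(2020)]{DFKL20}
P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier.
Prophet inequalities made easy: Stochastic optimization by pricing nonstochastic inputs.
\emph{SIAM Journal on Computing}, 49(3), 2020.

\bibitem[Efron and Stein(1981)]{ES81}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
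\emph{Annals of Statistics}, 9(3), 1981.

\bibitem[Fekete and Schepers(2001)]{FS01}
S.~P. Fekete and J.~Schepers.
New classes of fast lower bounds for bin packing problems.
\emph{Mathematical Programming}, 91, 2001.

\bibitem[Feldman et~al.(2021)]{FSZ21}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian selection problems.
\emph{SIAM Journal on Computing}, 50(2), 2021.

\bibitem[Hill(1983)]{Hill83}
T.~P. Hill.
Prophet inequalities and order selection in optimal stopping problems.
\emph{Proceedings of the American Mathematical Society}, 88(1), 1983.

\bibitem[Hill and Kertz(1982)]{HK82}
T.~P. Hill and R.~P. Kertz.
Comparisons of stop rule and supremum expectations of i.i.d.\ random variables.
\emph{Annals of Probability}, 10(2), 1982.

\bibitem[Jiang et~al.(2022)]{JMZ22}
J.~Jiang, W.~Ma, and J.~Zhang.
Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack.
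In \emph{SODA}, 2022.

\bibitem[Johnson et~al.(1974)]{JDUGG74}
D.~S. Johnson, A.~Demers, J.~D. Ullman, M.~R. Garey, and R.~L. Graham.
Worst-case performance bounds for simple one-dimensional packing algorithms.
\emph{SIAM Journal on Computing}, 3(4), 1974.

\bibitem[Kertz(1986)]{Kertz86}
R.~P. Kertz.
Stop rule and supremum expectations of i.i.d.\ random variables: A complete comparison by conjugate duality.
\emph{Journal of Multivariate Analysis}, 19(1), 1986.

\bibitem[Li(2026)]{Li26}
D.~Li.
The sharp order-selection prophet inequality.
arXiv:2612.23684, 2026.

\bibitem[Ma et~al.(2025)]{MMS25}
W.~Ma, C.~MacRury, and C.~Stein.
Forward-backward contention resolution schemes for fair rationing.
In \emph{EC}, 2025.

\bibitem[Martello and Toth(1990)]{MT90}
S.~Martello and P.~Toth.
Lower bounds and reduction procedures for the bin packing problem.
\emph{Discrete Applied Mathematics}, 28(1), 1990.

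\bibitem[Myerson(1981)]{Myerson81}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem[Peng and Tang(2022)]{PT22}
B.~Peng and Z.~G. Tang.
Order selection prophet inequality: From threshold optimization to arrival time design.
In \emph{FOCS}, 2022.

\bibitem[Peng and Tang(2026)]{PT26}
B.~Peng and Z.~G. Tang.
Order-selection prophet inequality goes I.I.D.
arXiv:2610.34892, 2026.

\bibitem[Singhal(2026)]{Singhal26}
N.~Singhal.
The sharp free-order prophet inequality.
arXiv:2612.26700, 2026.

\bibitem[Yan(2011)]{Yan11}
Q.~Yan.
Mechanism design via correlation gap.
In \emph{SODA}, 2011.

\end{thebibliography}

\end{document}
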